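\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Higher integrability for unsteady power-law fluids]{Higher integrability up to the boundary for unsteady power-law fluids in irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Meyers-type estimate for the unsteady generalized Stokes system with $p$-growth and the no-slip boundary condition, for every $p\in(1,\infty)$. The stress is only assumed to satisfy growth and coercivity conditions, and the domain may be Lipschitz or Reifenberg flat. The estimate holds in mixed norms and admits forces of critical integrability. We also show that very weak solutions with exponent close to $p$ are weak solutions. Higher integrability persists in the presence of the convective term when $p\ge(3d+2)/(d+2)$, including the endpoint.
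\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid with shear dependent viscosity in a domain $\Omega\subset\R^d$ is described by the system
\begin{equation}\label{NS}
u_t+\dv(u\otimes u)-\dv S+\nabla\pi=f,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
or, for slow motions, by
\begin{equation}\label{St}
u_t-\dv S+\nabla\pi=f,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
The model stress is $S=\mu(t,x)|\cE u|^{p-2}\cE u$, where $\cE u$ is the symmetric part of $\nabla u$. If $\mu$ depends on a temperature or a concentration, one usually knows only that it is measurable and lies between two positive constants. The energy estimate gives $\nabla u\in L_p$. The problem considered here is whether $\nabla u\in L_{p+\eps}$ up to the boundary, as in the theorem of Meyers \cite{Me} for elliptic equations.

For steady flows, results of this type go back to Giaquinta and Modica \cite{GM}. For parabolic systems without pressure they are due to Giaquinta and Struwe \cite{GS} when $p=2$, and to Kinnunen and Lewis \cite{KL1,KL2} when $p>2d/(d+2)$. See \cite{BP} for estimates near the boundary and \cite{BDGL} for smaller $p$. For unsteady fluids with $p=2$ in smooth domains, one can perturb from the constant coefficient Stokes system; see \cite{Kap}. For unsteady fluids with $p\neq2$ there are interior results \cite{Sin}, improvements in the time variable \cite{BKP}, and second order estimates for smooth stresses in smooth domains \cite{MNR}. We know of no result which reaches a no-slip boundary for a measurable $\mu$ and some $p\ne2$, even when $\Omega$ is a ball.

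The obstruction is the pressure. The method of Kinnunen and Lewis is local and starts from a Caccioppoli inequality. Near a no-slip boundary this inequality fails already for the classical Stokes system \cite{CK}, and the pressure does not inherit the integrability of the stress \cite{KS}.

In this paper we solve the problem for \eqref{St} for all $p\in(1,\infty)$, and for \eqref{NS} for all $p\ge(3d+2)/(d+2)$. The latter is the classical range in which the solution is an admissible test function \cite{Li}. We do not treat \eqref{NS} for smaller $p$, a range which contains the three-dimensional Navier--Stokes equations.

Two auxiliary steps draw on the work of Kim, Ryu, and Woo \cite{KRW} on scalar linear equations with unbounded lower-order coefficients. Their key lemma \cite[Lemma 3.1]{KRW} pairs the equation with a dual function and applies a parabolic embedding to that function instead of the solution. This admits right-hand sides of the lowest integrability, after which critical lower-order terms can be absorbed. They deal with an irregular boundary by moving a bump function along interior paths \cite[Lemma 5.3]{KRW}. We use such an embedding for the non-homogeneous term, and such paths in the Appendix.

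In \cite{KRW} the dual function solves the adjoint equation, whose solvability is a hypothesis. No such equation is available here, and our main new step is a direct construction. For a weight $\omega$ whose logarithm has small mean oscillation, we find a solenoidal $\varphi$, vanishing on $\partial\Omega$, such that
$$
\nabla\varphi\approx\omega\nabla u\qquad\text{and}\qquad |\partial_t|^{1/2}\varphi\approx\omega|\partial_t|^{1/2}u .
$$
The first approximation holds in a weighted $L_p$ space and the second in a weighted $L_2$ space. Space and time scales are treated independently, so no intrinsic cylinders are needed, and the pressure never appears. The paths provide a single projection onto solenoidal fields which is bounded in both Lebesgue and Sobolev norms.

Several other ingredients are borrowed. Testing with the Hilbert transform in time is due to Kaplan \cite{Ka}; it was used for higher integrability of linear systems in \cite{ABES}. Obtaining smallness from an analytic family is the device of \cite{CRW} and of Iwaniec and Sbordone \cite{IS}. Replacing a weight by its local averages inside a square function is familiar from \cite{FR}, and weighted estimates for very weak solutions appear in \cite{BS}.

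Section \ref{sec2} contains the assumptions and the statements. In Section \ref{sec3} we construct the dual function, prove the key weighted estimate (Lemma \ref{key}), and deduce higher integrability. Very weak solutions and uniqueness are the subject of Section \ref{sec4}. In the Appendix (Section \ref{sec5}) we verify the assumption on the domain for a class containing all bounded Lipschitz domains.

\section{Assumptions and main results}\label{sec2}

Let $d\ge2$, $1<p<\infty$, $0<T<\infty$, and $\Omega_T=(0,T)\times\Omega$, where $\Omega\subset\R^d$ is a bounded domain. Functions are extended by zero unless another extension is specified. A prime denotes the conjugate exponent. We write $L_{r,q}=L_q(\R;L_r(\R^d))$ and denote its norm by $\|\cdot\|_{r,q}$. The norm of the weighted space $L_a(w)$ is $(\int|v|^aw)^{1/a}$.

Let $C^\infty_{0,\sigma}$ be the set of divergence free fields in $C_0^\infty(\Omega)^d$. Its closures in $L_2(\Omega)^d$ and $W^1_a(\Omega)^d$ are denoted by $H$ and $V_a$.

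\subsection{Assumption on the domain}

The geometry of $\Omega$ enters only through the following property.

\begin{assumption}[$\Omega$]\label{dom}
There are a ball $B^*\supset\overline\Omega$ and a linear operator $\Pi$ from $\bigcup_{a>1}L_a(B^*)^d$ to $\bigcup_{a>1}L_a(\Omega)^d$ such that the following holds for each $a\in(1,\infty)$.
\begin{enumerate}[(i)]
\item $\Pi$ maps $W_a^1(B^*)^d$ into $V_a$ and is the identity on $V_a$.
\item For every Muckenhoupt weight $w\in A_a(\R^d)$,
\begin{equation}\label{Pi}
\|\Pi v\|_{L_a(w)}\le N\|v1_{B^*}\|_{L_a(w)},\qquad
\|\nabla\Pi v\|_{L_a(w)}\le N\|\nabla v\,1_{B^*}\|_{L_a(w)} .
\end{equation}
Here $N$ stays bounded when $a$ ranges over a compact subset of $(1,\infty)$ and the $A_a$ constant of $w$ is bounded.
\end{enumerate}
\end{assumption}

By Theorem \ref{thmdom}, this holds for bounded Lipschitz domains with any Lipschitz constant, and for bounded Reifenberg flat domains with sufficiently small flatness.

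\subsection{Assumptions on the stress}

We regard $S$ as a measurable matrix field. We assume that, for some $\nu\in(0,1]$ and some non-negative $F\in L_p(\Omega_T)$,
\begin{equation}\label{str}
S:\nabla u\ge\nu|\cE u|^p-F^{p-1}|\nabla u|-F^p,\qquad
|S|\le\nu^{-1}|\nabla u|^{p-1}+F^{p-1}
\end{equation}
almost everywhere. No continuity or monotonicity is required. For example, \eqref{str} covers
$$
S=\mu(t,x)(\lambda+|\cE u|)^{p-2}\cE u+g,\qquad \lambda\ge0,
$$
with $F=N(\lambda+|g|^{1/(p-1)})$. Thus forces of the form $\dv g$ are included in $S$.

\subsection{Assumptions on the non-homogeneous term}

Let $p\le r\le q<\infty$ and $p<q$. We call $(r_1,q_1,\kappa)$ \emph{admissible} if $r_1>1$ and, for some $\theta\in[0,1]$,
\begin{equation}\label{adm}
\frac1\kappa=\frac{\theta}{p'}+\frac{1-\theta}{2},\qquad
\frac1{r_1}=\frac{p}{\kappa r}+\frac\theta d,\qquad
\frac1{q_1}=\frac{p}{\kappa q}+\frac{1-\theta}2 .
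\end{equation}

\begin{remark}
With these exponents, $\|\nabla u\|_{r,q}^p$ and $\|f\|_{r_1,q_1}^\kappa$ transform in the same way under the two-parameter scaling of the model system. For $p=2$ they lie on the line $d/r_1+2/q_1=1+d/r+2/q$, which is the borderline case in \cite{KRW}.
\end{remark}

\subsection{The generalized Stokes problem}

Let $u_0\in H$, $f\in L_1(\Omega_T)^d$, and $\max\{1,p-1\}<p_0\le p$. A \emph{very weak solution} of \eqref{St} with exponent $p_0$ and initial value $u_0$ is a function $u\in L_\infty(0,T;H)\cap L_{p_0}(0,T;V_{p_0})$ such that \eqref{str} holds and
\begin{equation}\label{weak}
\int_{\Omega_T}\big(-u\cdot\varphi_t+S:\nabla\varphi-f\cdot\varphi\big)=\int_\Omega u_0\cdot\varphi(0)
\end{equation}
for all divergence free $\varphi\in C_0^\infty([0,T)\times\Omega)^d$. If $p_0=p$, we call $u$ a \emph{weak solution}. We always use the representative of $u$ which is weakly continuous from $[0,T]$ to $H$.

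\begin{theorem}\label{thmA}
Under Assumption \ref{dom}, there is $\eps=\eps(d,p,\nu,\Omega)>0$ with the following property. Let $p\le r\le q$ and $p<q<p+\eps$. Let $F\in L_{r,q}$ and $f\in L_{r_1,q_1}$, where $(r_1,q_1,\kappa)$ is admissible. Suppose that either $u_0=0$, or $p>2d/(d+2)$ and $u_0\in V_p$. Then every weak solution of \eqref{St} satisfies
\begin{multline}\label{main}
\|\nabla u\|_{r,q}^p+\sup_{0\le s<t\le T}\frac{\|u(t)-u(s)\|^2_{L_{2r/p}(\Omega)}}{(t-s)^{1-p/q}}\\
\le N\Big(\|F\|_{r,q}^p+\|f\|_{r_1,q_1}^\kappa+\|\nabla u_0\|_{L_p}^p+\|\nabla u_0\|_{L_p}^2\Big),
\end{multline}
where $N=N(d,p,\nu,\Omega,r,q,\theta)$.

If $p>2d/(d+2)$ and $u_0$ is merely in $H$, then $\nabla u\,1_{t>\tau}\in L_{r,q}$ for every $\tau>0$.
\end{theorem}

In particular, for $u_0=0$ and $f=0$ we have
$$
\|\nabla u\|_{L_q(\Omega_T)}\le N\|F\|_{L_q(\Omega_T)},\qquad p<q<p+\eps,
$$
with $N$ independent of $T$. Integrability also improves from below.

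\begin{theorem}\label{thmB}
Under Assumption \ref{dom}, there is $\eps=\eps(d,p,\nu,\Omega)>0$ such that every very weak solution of \eqref{St} with exponent $p_0>p-\eps$, $u_0\in H$, and $f=0$ is a weak solution.
\end{theorem}

\subsection{The generalized Navier--Stokes problem}

Weak solutions of \eqref{NS} are defined by writing $S-u\otimes u$ for $S$ in \eqref{weak}, with \eqref{str} unchanged. Here we take $f=0$, so that the force enters through $S$.

\begin{theorem}\label{thmC}
Let Assumption \ref{dom} hold, $p\ge(3d+2)/(d+2)$, and let $r$, $q$, and $F$ be as in Theorem \ref{thmA}. Then every weak solution of \eqref{NS} with $f=0$ satisfies $\nabla u\,1_{t>\tau}\in L_{r,q}$ for all $\tau>0$. If $u_0\in V_p$, one can take $\tau=0$.
\end{theorem}

For strongly monotone stresses, uniqueness is classical when $p\ge(d+2)/2$; see \cite{Li}. Smaller exponents were reached in \cite{BKP} by using regularity in time. The next result goes below $(d+2)/2$ with no regularity of the coefficients or of the force.

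\begin{corollary}\label{cor}
Let $d\ge3$ and let Assumption \ref{dom} hold. There is $p_*=p_*(d,\nu,\Omega)<(d+2)/2$ such that the following is true for $p_*<p<(d+2)/2$. Let $u_0\in V_p$, $f=0$, and $F\in L_{p,q}$ with $q=2p/(2p-d)$. If $u$ and $\tilde u$ are weak solutions of \eqref{NS} with these data, and their stresses satisfy
$$
(S-\tilde S):\nabla(u-\tilde u)\ge\nu|\cE(u-\tilde u)|^2,
$$
then $u=\tilde u$.
\end{corollary}

\section{Proof of Theorems \ref{thmA} and \ref{thmC}}\label{sec3}

Assumption \ref{dom} is in force in this section and the next. Integrals without a specified domain are over $\R^{1+d}$. We denote by $M_x$ and $M_t$ the Hardy--Littlewood maximal operators in $x$ and in $t$. Let $\Lambda$ and $\cH$ be the Fourier multipliers in $t$ with symbols $|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$. Then
$$
\partial_t=\cH\Lambda^2,\qquad \cH^*=-\cH,\qquad \cH^2=-I .
$$
A function is called \emph{band-limited} if it belongs to $L_2(\R^{1+d})$ and its Fourier transform in $t$ is supported in a compact subset of $\R\setminus\{0\}$.

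For a real locally integrable function $b$ on $\R^{1+d}$, set
$$
[b]=\operatorname*{ess\,sup}_t\|b(t,\cdot)\|_{BMO(\R^d)}+\operatorname*{ess\,sup}_x\|b(\cdot,x)\|_{BMO(\R)} .
$$
Truncating $b$ at a constant level at most doubles $[b]$. Let $Q=I\times B$ be a cylinder of arbitrary proportions, and let $(\cdot)_Q$ denote the mean over $Q$. Splitting $b(t,x)-b(s,y)$ at $b(t,y)$ and using the John--Nirenberg inequality in each variable, we get
\begin{equation}\label{JN}
\big(|b-(b)_Q|\big)_Q\le2[b],\qquad\text{and}\qquad
\big(e^{|b-(b)_Q|}\big)_Q\le N(d)\quad\text{if }[b]\le c(d).
\end{equation}

Let $1<a<\infty$. If $[\log w]\le c(d,a)$, then $w$ is an $A_a$ weight in each variable separately, with constant at most $N(d,a)$. Fubini's theorem and the one-parameter weighted theory \cite{AJ,GR} then give the following two facts.
\begin{enumerate}
\item[(W1)] $M_x$ and $M_t$ are bounded on $L_a(w)$ and on $L_a(w;\ell_m)$, $1<m<\infty$.
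\item[(W2)] A Fourier multiplier in $x$ or in $t$ whose symbol satisfies the Mikhlin conditions of all orders is bounded on $L_a(w)$. This applies to $\cH$.
\end{enumerate}
Suppose that $v(t)\in V_{p_0}$ for almost every $t$, where $p_0>1$. Then $|v|\le NM_x|\nabla v|$ and $\nabla v=2\nabla\Delta^{-1}\dv\cE v$. Hence, for the same weights,
\begin{equation}\label{Korn}
\|v\|_{L_a(w)}+\|\nabla v\|_{L_a(w)}\le N\|\cE v\|_{L_a(w)} .
\end{equation}

Our weights come from the algorithm of Rubio de Francia.

\begin{lemma}\label{RdF}
Let $2\le m\le\infty$, and let $g\in L_{m,2}$ be non-negative and non-zero. There is a positive function $\cR g\ge g$ with $\|\cR g\|_{m,2}\le2\|g\|_{m,2}$ and $[\log\cR g]\le N(d)$.
\end{lemma}

\begin{proof}
The operator $M=M_x+M_t$ is bounded on $L_{2,2}$ and on $L_{\infty,2}$. By interpolation of its linearizations, its norm on $L_{m,2}$ is at most some $A=A(d)$. Put $\cR g=\sum_{n\ge0}(2A)^{-n}M^ng$. Then $M\cR g\le2A\,\cR g$, so $\cR g$ is an $A_1$ weight in each variable with constant $2A$. By Jensen's inequality, the logarithm of such a weight has $BMO$ norm at most $2\log(2A)$.
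\end{proof}

The next lemma supplies the substitute for the solution of the adjoint equation.

\begin{lemma}[Dual function]\label{dual}
There are $\gamma_0=\gamma_0(d,p)>0$ and $N=N(d,p,\Omega)$ such that the following holds. Let $\omega$ be a bounded weight with $[\log\omega]\le\gamma$, where $0<\gamma\le\gamma_0$. Let $v$ be a band-limited field with $\nabla v\in L_p(\omega)$ and $v(t)\in V_{p_0}$ for almost every $t$, where $p_0>1$. Then there is a band-limited $\varphi$, with $\varphi(t)\in V_a$ for all $t$ and all $a\in(1,\infty)$, such that
\begin{align}
\|\omega^{-1}\nabla\varphi-\nabla v\|_{L_p(\omega)}&\le N\gamma\|\nabla v\|_{L_p(\omega)},\label{d1}\\
\|\omega^{-1}\Lambda\varphi-\Lambda v\|_{L_2(\omega)}&\le N\gamma\|\Lambda v\|_{L_2(\omega)}.\label{d2}
\end{align}
Moreover, every real field $U\in L_2(\omega)$ satisfies
\begin{equation}\label{d3}
\Big|\int\omega\,\cH U\cdot U\Big|\le N\gamma\|U\|^2_{L_2(\omega)} .
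\end{equation}
\end{lemma}

\begin{proof}
Let $b=\log\omega$ and $R=c/\gamma$. We take $c=c(d,p)$ so small that \eqref{JN}, (W1), and (W2) apply wherever they are used below, and we set $\gamma_0=c/2$.

\emph{Step 1: an analytic family.} Choose smooth, real, even dyadic partitions with $\sum_{j\ge0}\alpha_j(\xi)^2=1$ on $\R^d$ and $\sum_{k\in\mathbb Z}\beta_k(\tau)^2=1$ on $\R\setminus\{0\}$. Here $\alpha_0$ is supported in $|\xi|\le2$. The other $\alpha_j$ and all $\beta_k$ are dilates of fixed functions, supported in $2^{j-1}\le|\xi|\le2^{j+1}$ and $2^{k-1}\le|\tau|\le2^{k+1}$. Let $\Delta_{jk}$ be the multiplier with symbol $\alpha_j\beta_k$, and put
$$
Q_{jk}(t,x)=(t-2^{-k},t+2^{-k})\times B_{2^{-j}}(x),\qquad b_{jk}(t,x)=(b)_{Q_{jk}(t,x)} .
$$
Let $h$ be a band-limited field whose Fourier transform in $x$ is also compactly supported. For $z\in\mathbb C$ define
$$
W_zh=\sum_{j,k}\Delta_{jk}\big(e^{zb_{jk}}\Delta_{jk}h\big).
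$$
The sum is finite, and $W_0h=h$. Each $\Delta_{jk}h$ is bounded, and each $b_{jk}$ grows at most logarithmically by \eqref{JN}. Since $\Delta_{jk}$ and $\Lambda\Delta_{jk}$ have Schwartz kernels, $W_zh$ and $\Lambda W_zh$ are entire functions of $z$ with values in $C^1_{\rm loc}$.

Let $J=(1-\Delta_x)^{1/2}$, and let $(L,a)$ be either $(J,p)$ or $(\Lambda,2)$. We claim that
\begin{equation}\label{Wz}
\|LW_zh\|_{L_a(w)}\le N\|Lh\|_{L_a(\omega)}\qquad\text{for }|z|\le R,
\end{equation}
where $s=\operatorname{Re}z$ and $w=e^{(1-as)b}$. Note that $[sb]\le c$ and $[\log w]\le(1+a)c$.

Set $\lambda_{jk}=2^j$ if $L=J$ and $\lambda_{jk}=2^{k/2}$ if $L=\Lambda$. With $\Delta^\pm_{jk}=(L/\lambda_{jk})^{\pm1}\Delta_{jk}$ we have
$$
LW_zh=\sum_{j,k}\Delta^+_{jk}\big(e^{zb_{jk}}h_{jk}\big),\qquad h_{jk}=\Delta^-_{jk}Lh .
$$
For any signs $e_j$ and $e'_k$, the operator $\sum e_je_k'\Delta_{jk}^\pm$ is the composition of a multiplier in $x$ and a multiplier in $t$, both with uniform Mikhlin bounds. By (W2), Khintchine's inequality, and duality,
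\begin{equation}\label{LP}
\begin{aligned}
\|(h_{jk})\|_{L_a(\omega;\ell_2)}&\le N\|Lh\|_{L_a(\omega)},\\
\|LW_zh\|_{L_a(w)}&\le N\|(e^{sb_{jk}}h_{jk})\|_{L_a(w;\ell_2)} .
\end{aligned}
\end{equation}
It remains to replace $b_{jk}$ by $b$. Fix a point $y\in\R^{1+d}$ and write $Q=Q_{jk}(y)$. Because of its Fourier support, $h_{jk}$ is reproduced by convolution with a fixed Schwartz function rescaled to $Q$. Thus
$$
|h_{jk}(y)|\le N\sum_{n\ge0}4^{-n}(|h_{jk}|)_{2^nQ},
$$
where $2^nQ$ is the concentric cylinder with all dimensions multiplied by $2^n$. Let $m=(1+\min\{a,2\})/2$. By \eqref{JN} we have $|(b)_{2^nQ}-(b)_Q|\le Nn[b]$, and so, for small $c$,
$$
\big(e^{m'|s|\,|b-(b)_Q|}\big)_{2^nQ}^{1/m'}\le N2^n .
$$
H\"older's inequality and summation in $n$ give
$$
e^{sb_{jk}}|h_{jk}|\le N\big(M_tM_x|e^{sb}h_{jk}|^m\big)^{1/m}.
$$
By (W1) in $L_{a/m}(w;\ell_{2/m})$,
$$
\|(e^{sb_{jk}}h_{jk})\|_{L_a(w;\ell_2)}\le N\|(e^{sb}h_{jk})\|_{L_a(w;\ell_2)}=N\|(h_{jk})\|_{L_a(\omega;\ell_2)} .
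$$
Together with \eqref{LP}, this proves \eqref{Wz}.

\emph{Step 2: projection and the Schwarz lemma.} We let $\Pi$ act at each fixed time. Apply \eqref{Pi} with the weight $w(t,\cdot)$, and use \eqref{Wz} and the boundedness of $\nabla J^{-1}$. For $|z|\le R$ we obtain
\begin{align*}
\|e^{-zb}\nabla\Pi W_zh\|_{L_p(\omega)}&\le N\|Jh\|_{L_p(\omega)},\\
\|e^{-zb}\Pi\Lambda W_zh\|_{L_2(\omega)}&\le N\|\Lambda h\|_{L_2(\omega)} .
\end{align*}
Let $\mathcal G$ be the set of bounded functions which vanish outside a bounded set on which $b$ is bounded. It is dense in all the Lebesgue spaces under consideration. Pairing the functions on the left with an element of $\mathcal G$ gives entire scalar functions of $z$. The Schwarz lemma in the disc $|z|\le R$, applied at $z=1$, yields
\begin{equation}\label{Sch}
\begin{aligned}
\|\omega^{-1}\nabla\Pi W_1h-\nabla\Pi h\|_{L_p(\omega)}&\le N\gamma\|Jh\|_{L_p(\omega)},\\
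\|\omega^{-1}\Pi\Lambda W_1h-\Pi\Lambda h\|_{L_2(\omega)}&\le N\gamma\|\Lambda h\|_{L_2(\omega)} .
\end{aligned}
\end{equation}
Since $e^{b_{jk}}\le\sup\omega$, the function $W_1h$ is smooth and band-limited. Therefore $\varphi=\Pi W_1h$ is band-limited, $\varphi(t)\in V_a$ for all $a$, and $\Lambda\varphi=\Pi\Lambda W_1h$.

We may assume $v\ne0$. Take $h=\eta_\rho*_xv$, where $\eta_\rho=\rho^{-d}\eta(\cdot/\rho)$ and $\eta$ is a real Schwartz function with integral one and compactly supported Fourier transform. By (W1), (W2), and \eqref{Korn},
$$
\|Jh\|_{L_p(\omega)}\le N\|\nabla v\|_{L_p(\omega)},\qquad \|\Lambda h\|_{L_2(\omega)}\le N\|\Lambda v\|_{L_2(\omega)} .
$$
Since $\Pi v=v$, \eqref{Pi} shows that $\nabla\Pi h\to\nabla v$ in $L_p(\omega)$ and $\Pi\Lambda h\to\Lambda v$ in $L_2(\omega)$ as $\rho\to0$. For small $\rho$, \eqref{Sch} gives \eqref{d1} and \eqref{d2}.

\emph{Step 3: proof of \eqref{d3}.} For a real field $g\in\mathcal G$, the function $\Phi(z)=\int e^{zb}\cH(e^{-zb}g)\cdot g$ is entire and vanishes at $0$. By (W2), $|\Phi(z)|\le N\|g\|_{L_2}^2$ for $|z|\le R$. Hence $|\Phi(1/2)|\le N\gamma\|g\|_{L_2}^2$. By density we may take $g=\omega^{1/2}U$.
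\end{proof}

As in \cite{KRW}, it is the dual function that we embed. For $p\le r\le q$ and $p<q$, put $\sigma_1=(r/p)'$ and $\sigma_2=(q/p)'$. Then $\sigma_2\le\sigma_1\le\infty$ and $\sigma_2<\infty$.

\begin{lemma}[Embedding]\label{emb}
If $(r_1,q_1,\kappa)$ is admissible and $\varphi$ is as in Lemma \ref{dual}, then
$$
\|\varphi\|_{r_1',q_1'}\le N\|\omega\|_{\sigma_1,\sigma_2}^{1/\kappa}\|\nabla v\|_{L_p(\omega)}^\theta\|\Lambda v\|_{L_2(\omega)}^{1-\theta}.
$$
\end{lemma}

\begin{proof}
For $i=1,2$, let $1/a_i=1/p+1/(p'\sigma_i)$ and $1/m_i=1/2+1/(2\sigma_i)$. By H\"older's inequality, \eqref{d1}, and \eqref{d2},
\begin{align*}
\|\nabla\varphi\|_{a_1,a_2}&\le N\|\omega\|_{\sigma_1,\sigma_2}^{1/p'}\|\nabla v\|_{L_p(\omega)},\\
\|\Lambda\varphi\|_{m_1,m_2}&\le N\|\omega\|_{\sigma_1,\sigma_2}^{1/2}\|\Lambda v\|_{L_2(\omega)} .
\end{align*}
We have $1<m_2<2$, and $\varphi$ is a constant multiple of $|t|^{-1/2}*_t\Lambda\varphi$. The Minkowski and Hardy--Littlewood--Sobolev inequalities give $\|\varphi\|_{m_1,m_3}\le N\|\Lambda\varphi\|_{m_1,m_2}$, where $1/m_3=1/m_2-1/2$. The relations \eqref{adm} can be written as
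$$
\frac1{r_1'}=\theta\Big(\frac1{a_1}-\frac1d\Big)+\frac{1-\theta}{m_1}>0,\qquad
\frac1{q_1'}=\frac\theta{a_2}+\frac{1-\theta}{m_3}.
$$
By the Gagliardo--Nirenberg inequality in $x$ and H\"older's inequality in $t$, we get $\|\varphi\|_{r_1',q_1'}\le N\|\nabla\varphi\|_{a_1,a_2}^\theta\|\varphi\|_{m_1,m_3}^{1-\theta}$. The assertion follows.
\end{proof}

Fix an even real $\chi\in C_0^\infty(\R)$ which equals one near $0$. Let $k_n(t)$ be the Schwartz function with Fourier transform $\chi(\tau/n)-\chi(n\tau)$, and write $g_n=k_n*_tg$. We have $\|k_n\|_{L_1}\le N$ and $|g_n|\le NM_tg$. Moreover $g_n\to g$ in $L_a(w)$ for $g\in L_a(w)$ and the weights in (W1). Indeed, this holds for $g\in C_0^\infty$ by dominated convergence, and it extends by density.

We say that $u$ is a \emph{solution on the line} if the following conditions hold.
\begin{enumerate}[(a)]
\item $u$ belongs to $L_\infty(\R;H)$ and to $L_{p_0}(\R;V_{p_0})+L_p(\R;V_p)$, where $\max\{1,p-1\}<p_0\le p$.
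\item \eqref{str} holds in $\R\times\Omega$ with $F\in L_p(\R\times\Omega)$.
\item $u_t=\dv S+f^1+f^2$ when tested with divergence free fields in $C_0^\infty(\R\times\Omega)^d$. Here $f^i\in L_{r_i,q_i}$, and $(r_i,q_i,\kappa_i)$ is admissible with parameter $\theta_i$.
\item $u_n\in L_2(\R^{1+d})$ for every $n$.
\end{enumerate}

\begin{lemma}\label{key}
There is $\gamma_1=\gamma_1(d,p,\nu,\Omega)>0$ with the following property. Let $u$ be a solution on the line, and let $\omega$ be a bounded weight with $[\log\omega]\le\gamma_1$ and $\nabla u\in L_p(\omega)$. Then
\begin{equation}\label{keyest}
\int|\nabla u|^p\omega+\sup_n\int|\Lambda u_n|^2\omega
\le N\int F^p\omega+N\|\omega\|_{\sigma_1,\sigma_2}\sum_{i=1}^2\|f^i\|_{r_i,q_i}^{\kappa_i}.
\end{equation}
The last term is omitted if $f^1=f^2=0$. The constant $N$ depends only on $d$, $p$, $\nu$, $\Omega$, $r$, $q$, $\theta_1$, and $\theta_2$.
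\end{lemma}

\begin{proof}
Set
$$
X=\int|\nabla u|^p\omega,\qquad Y=\int F^p\omega,\qquad Z=\|\omega\|_{\sigma_1,\sigma_2}\sum_i\|f^i\|_{r_i,q_i}^{\kappa_i},
$$
and $U=\Lambda u_n$. The quantities $X$, $Y$, and $\|U\|_{L_2(\omega)}$ are finite, and we may assume that $Z$ is finite. By \eqref{str}, $\int|S|^{p'}\omega\le N(X+Y)$.

Let $0<\gamma\le\mu\le1$ and $\gamma\le\gamma_0$, and suppose that $[\log\omega]\le\gamma$. The field
$$
v=u_n+\mu\cH u_n
$$
is the convolution of $u$ in time with a Schwartz function. Hence $v(t)\in V_{p_0}$, and Lemma \ref{dual} applies. Let $\varphi$ be the corresponding dual function.

By (c), for every $t$ and every $\phi\in C^\infty_{0,\sigma}$,
$$
\int_\Omega\partial_tu_n(t)\cdot\phi+\int_\Omega S_n(t):\nabla\phi=\int_\Omega(f^1_n+f^2_n)(t)\cdot\phi .
$$
Since $S_n(t)\in L_{p_0/(p-1)}(\Omega)$, this extends to $\phi\in V_a$ for large $a$. We take $\phi=\varphi(t)$ and integrate in $t$:
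\begin{equation}\label{pair}
\int\cH U\cdot\Lambda\varphi+\int S_n:\nabla\varphi=\int(f^1_n+f^2_n)\cdot\varphi .
\end{equation}
All integrals converge, by (d) and the estimates which follow.

Below, $c_0$, $c_1$, and $N_0$ depend only on $d$, $p$, $\nu$, and $\Omega$. By (W2), the norms of $U$ and $\cH U$ in $L_2(\omega)$ are comparable. Since $\Lambda v=U+\mu\cH U$, \eqref{d2} and \eqref{d3} give
$$
\int\cH U\cdot\Lambda\varphi\ge(c_0\mu-N_0\gamma)\|U\|_{L_2(\omega)}^2 .
$$
By \eqref{d1}, (W1), (W2), and $\gamma\le\mu$,
$$
\int S_n:\nabla\varphi\ge\int\omega\,S_n:\nabla u_n-N_0\mu(X+Y).
$$
We have $\theta_i/p+(1-\theta_i)/2+1/\kappa_i=1$. So Lemma \ref{emb} and Young's inequality bound the right-hand side of \eqref{pair} by
$$
\mu X+\tfrac14c_0\mu\|U\|_{L_2(\omega)}^2+N_\mu Z .
$$
If $N_0\gamma\le c_0\mu/2$, we conclude that
\begin{equation}\label{almost}
\tfrac14c_0\mu\|U\|^2_{L_2(\omega)}+\int\omega\,S_n:\nabla u_n\le(N_0+1)\mu(X+Y)+N_\mu Z .
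\end{equation}
As $n\to\infty$, the integral on the left tends to $\int\omega\,S:\nabla u$. By \eqref{str}, \eqref{Korn}, and Young's inequality, this limit is at least $c_1X-NY$.

We now fix $\mu$ with $(N_0+1)\mu\le c_1/2$, and then fix $\gamma=\gamma_1$ subject to the restrictions above. This gives $X\le N(Y+Z)$. Since $|\int\omega S_n:\nabla u_n|\le N(X+Y)$ for every $n$, the bound for $U$ follows from \eqref{almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: extension to $t>T$.} For $v_0\in H$, the theory of monotone operators \cite[Chapter 2, \S1]{Li} provides a function $v\in C([0,\infty);H)\cap L_p(0,\infty;V_p)$ with $v(0)=v_0$ and
\begin{equation}\label{model}
v_t=\dv(|\nabla v|^{p-2}\nabla v)\quad\text{in }(V_p\cap H)^*.
\end{equation}
It satisfies $\|v(t)\|_{L_2}^2+2\int_0^t\|\nabla v\|_{L_p}^p=\|v_0\|_{L_2}^2$. Take $v_0=u(T)$, and for $t>T$ set
$$
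u(t)=v(t-T),\qquad S=|\nabla u|^{p-2}\nabla u,\qquad F=0 .
$$

\emph{Step 2: extension to $t<0$.} Let $\eta_\rho$ be a standard compactly supported mollifier in $x$. For $t<0$ set
$$
u(t)=(1+t)_+\Pi(\eta_{|t|}*u_0),\qquad S=0,\qquad F=|\nabla u|.
$$
Put $f^1=f$ and $f^2=u_t1_{t<0}$. If $u_0=0$, this is the extension by zero. Otherwise $p>2d/(d+2)$, and $u(t)\to u_0$ in $V_p\subset H$ as $t\uparrow0$. The derivative $\partial_\rho(\eta_\rho*u_0)$ is the convolution of $\nabla u_0$ with an $L_1$-normalized bump of radius $\rho$. Thus Young's convolution inequality and \eqref{Pi} give, for $-1<t<0$,
\begin{align*}
\|\nabla u(t)\|_{L_r}&\le N|t|^{-d(\frac1p-\frac1r)}\|\nabla u_0\|_{L_p},\\
\|f^2(t)\|_{L_{2r/p}}&\le N|t|^{-d(\frac1p-\frac p{2r})_+}\|\nabla u_0\|_{L_p}.
\end{align*}
We use $\theta_2=0$, that is, $\kappa_2=2$, $r_2=2r/p$, and $1/q_2=p/(2q)+1/2$. The inequalities
$$
d\Big(\frac1p-\frac1r\Big)<\frac1q,\qquad d\Big(\frac1p-\frac p{2r}\Big)<\frac1{q_2}
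$$
hold at $r=q=p$, because $p>2d/(d+2)$. So they hold throughout our range if $\eps$ is small, and then
\begin{equation}\label{init}
\|F1_{t<0}\|_{r,q}+\|f^2\|_{r_2,q_2}\le N\|\nabla u_0\|_{L_p}.
\end{equation}

\emph{Step 3: the extension is a solution on the line.} The extended function is weakly continuous in $H$, so (a)--(c) hold. To check (d), let $\zeta(t)$ be smooth, zero for $t\le T$, and one for $t\ge T+1$. Clearly $(1-\zeta)u\in L_2$. Let $g=k_n*_t(\zeta u)$. The Fourier transform of $k_n$ vanishes near the origin, so $k_n$ is the derivative of a Schwartz function $K_n$. Testing \eqref{model} with $g(t)\in V_p\cap H$, we get
$$
\|g(t)\|_{L_2}^2\le\|K_n*_t(\zeta S)(t)\|_{L_{p'}}\|\nabla g(t)\|_{L_p}+\|K_n*_t(\zeta_tu)(t)\|_{L_2}\|g(t)\|_{L_2}.
$$
On $\R^{1+d}$ we have $\zeta S\in L_{p'}$, $\nabla g\in L_p$, and $\zeta_tu\in L_2$. Hence $g\in L_2$, which proves (d).

\emph{Step 4: duality.} Let $\phi\ge0$ with $\|\phi\|_{\sigma_1,\sigma_2}=1$, and put $s=2/\sigma_2=2(1-p/q)$. Then $\phi^{1/s}\in L_{m,2}$ with $m=s\sigma_1\ge2$. For $\ell>0$ let
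\begin{equation}\label{wt}
\omega=\min\big\{\ell,\ (\cR\phi^{1/s})^s\big\}.
\end{equation}
By Lemma \ref{RdF},
$$
\omega\ge\min\{\ell,\phi\},\qquad\|\omega\|_{\sigma_1,\sigma_2}\le4,\qquad[\log\omega]\le N(d)s .
$$
We choose $\eps$ so small that $N(d)s\le\gamma_1$. Denote the right-hand side of \eqref{main} by $ND$. By Lemma \ref{key}, H\"older's inequality, and \eqref{init},
$$
\int\big(|\nabla u|^p+|\Lambda u_n|^2\big)\min\{\ell,\phi\}\le ND .
$$
Letting $\ell\to\infty$ and taking the supremum over $\phi$, we obtain
$$
\|\nabla u\|_{r,q}^p+\sup_n\|\Lambda u_n\|_{2r/p,2q/p}^2\le ND .
$$

The difference $u_n(t)-u_n(t')$ is a constant multiple of
$$
\int_\R\big(|t-\tau|^{-1/2}-|t'-\tau|^{-1/2}\big)\Lambda u_n(\tau)\,d\tau .
$$
Since $2q/p>2$, H\"older's inequality bounds its norm in $L_{2r/p}$ by $ND^{1/2}|t-t'|^{1/2-p/(2q)}$. As $u$ is bounded and weakly continuous in $H$, this difference tends weakly in $H$ to $u(t)-u(t')$. This completes the proof of \eqref{main}.

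For the last assertion of the theorem, note that $u(\tau)\in V_p$ for almost every $\tau$, and take such a $\tau$ as the initial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
As above, we may assume that $u_0\in V_p$. The hypothesis on $p$ is equivalent to $2p'\le p(d+2)/d$. For $\lambda\ge0$ let $v=(|u|-\lambda)_+$. Averaging over the segments which join $x$ to the points of $B_\rho(x)$ gives
$$
v(t,x)\le N\rho\,M_x|\nabla u|(t,x)+N\rho^{-d/2}\|v(t)\|_{L_2}\qquad\text{for all }\rho>0 .
$$
We optimize in $\rho$ and use $|u|^{2p'}\le1+|u|^{p(d+2)/d}$. Almost everywhere in $\Omega_T$, this yields
\begin{equation}\label{conv}
|u|^{2p'}\le N_\lambda+Ne(\lambda)^{2p/d}(M_x|\nabla u|)^p,\qquad e(\lambda)=\sup_{0\le t\le T}\|v(t)\|_{L_2}.
\end{equation}
In particular $u\otimes u\in L_{p'}(\Omega_T)$. Hence $u_t\in L_{p'}(0,T;V_p^*)$ and $u\in C([0,T];H)$. The set $u([0,T])$ is therefore compact in $L_2$, and $e(\lambda)\to0$ as $\lambda\to\infty$.

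Now $u$ is a weak solution of \eqref{St} with stress $S-u\otimes u$. This stress satisfies \eqref{str} with $\tilde F$ in place of $F$, where $\tilde F^{p-1}=F^{p-1}+|u|^2$. Extend $u$ as in the preceding proof, and apply Lemma \ref{key} with the weight \eqref{wt}. With $D$ as before, \eqref{conv} and (W1) give
$$
\int|\nabla u|^p\omega\le ND+N_\lambda\int_{\Omega_T}\omega+Ne(\lambda)^{2p/d}\int|\nabla u|^p\omega .
$$
The constants do not depend on $\phi$ or $\ell$, and the left-hand side is finite. We fix $\lambda$ so large that the last term can be absorbed. Since $\int_{\Omega_T}\omega\le4|\Omega|^{p/r}T^{p/q}$, the duality argument of Step 4 shows that $\nabla u\in L_{r,q}$.
\end{proof}

\begin{remark}\label{unif}
The constants in (W1), (W2), and \eqref{Pi} are locally bounded in the exponents. Consequently $\gamma_0$, $\gamma_1$, and the number $\eps$ in Theorems \ref{thmA} and \ref{thmC} can be chosen uniformly for $p$ in a compact subset of $(2d/(d+2),\infty)$.
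\end{remark}

\section{Very weak solutions and uniqueness}\label{sec4}

Lemma \ref{key} allows weights which are small where $\nabla u$ is large. This is what is needed below the natural exponent.

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $u\ne0$. Extend $u$ to $t>T$ as in Step 1 of the proof of Theorem \ref{thmA}. Let $v$ solve \eqref{model} with $v_0=u_0$, and for $t<0$ put
$$
u(t)=v(-t),\qquad S=-|\nabla u|^{p-2}\nabla u,\qquad F=2^{1/p}|\nabla u| .
$$
Then \eqref{str} holds, and $\int_{t<0}F^p\le\|u_0\|_{L_2}^2$. The argument of Step 3, used at both ends of the time axis, shows that $u$ is a solution on the line with $f^1=f^2=0$.

Let $g=|\nabla u|^{p_0/2}1_{\Omega_T}\in L_{2,2}$ and $s=2(p-p_0)/p_0$. For $\ell>0$ set
$$
\omega=\min\big\{1,\ \ell(\cR g)^{-s}\big\}.
$$
In $\Omega_T$ we have $|\nabla u|^p\omega\le\ell|\nabla u|^{p_0}$, so $\nabla u\in L_p(\omega)$. If $\eps$ is small, then $[\log\omega]\le N(d)s\le\gamma_1$. By Lemma \ref{key},
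$$
\int|\nabla u|^p\omega\le N\big(\|F\|_{L_p(\Omega_T)}^p+\|u_0\|_{L_2}^2\big).
$$
As $\ell\to\infty$, $\omega$ increases to one almost everywhere. Hence $\nabla u\in L_p$. Finally, $u(t)=\Pi u(t)\in V_p$ for almost every $t$ by Assumption \ref{dom}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $d\ge3$ we have $(d+2)/2>(3d+2)/(d+2)$. The difference $q-p$ is positive and tends to zero as $p\uparrow(d+2)/2$. By Remark \ref{unif}, we can choose $p_*>d/2$ so that Theorem \ref{thmC} applies with $r=p$. Thus $\nabla u\in L_{p,q}$.

The difference $w=u-\tilde u$ is an admissible test function, and $2\|\cE w\|_{L_2}^2=\|\nabla w\|_{L_2}^2$. Therefore
\begin{align*}
\frac{d}{dt}\|w\|_{L_2}^2+\nu\|\nabla w\|_{L_2}^2&\le2\|\nabla u\|_{L_p}\|w\|_{L_{2p'}}^2\\
&\le N\|\nabla u\|_{L_p}\|w\|_{L_2}^{2-d/p}\|\nabla w\|_{L_2}^{d/p}\\
&\le\nu\|\nabla w\|_{L_2}^2+N\|\nabla u\|_{L_p}^q\|w\|_{L_2}^2 .
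\end{align*}
Gronwall's inequality gives $w=0$.
\end{proof}

\section{Appendix}\label{sec5}

We now construct the operator $\Pi$. Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $M$ be the maximal operator on $\R^d$.

\begin{definition}
Let $K\ge1$. A bounded domain $\Omega$ is \emph{$K$-uniform} if any $x,y\in\Omega$ can be joined in $\Omega$ by a curve of length at most $K|x-y|$ such that, for each point $z$ of the curve, one of the two subarcs ending at $z$ has length at most $K\delta(z)$. It has a \emph{$K$-thick complement} if $|B_\rho(x)\setminus\Omega|\ge K^{-1}|B_\rho(x)|$ for all $x\in\partial\Omega$ and $\rho>0$.
\end{definition}

Bounded non-tangentially accessible domains have both properties. They include all bounded Lipschitz domains and all bounded Reifenberg flat domains with sufficiently small flatness; see \cite{KT}.

\begin{theorem}\label{thmdom}
A bounded $K$-uniform domain with $K$-thick complement satisfies Assumption \ref{dom}.
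\end{theorem}

Right inverses of the divergence on John domains were constructed in \cite{ADM,DRS}. We also need the composition of the right inverse with the divergence to be bounded on $L_a$. For Lipschitz domains and $w=1$, this is proved in \cite{GHH}.

By scaling we assume $\operatorname{diam}\Omega=1$. Take a locally finite Whitney cover of $\Omega$ by balls $B_i=B_{\delta_i/4}(x_i)$ with bounded overlap, where $\delta_i=\delta(x_i)$. Let $\psi_i\in C_0^\infty(B_i)$ be a partition of unity with $|\nabla\psi_i|\le N/\delta_i$. Fix a non-negative $\vartheta\in C_0^\infty(B_1)$ with integral one. By a \emph{bump} with center $y\in\Omega$ and radius $\varrho\le\delta(y)/2$ we mean $\varrho^{-d}\vartheta((\cdot-y)/\varrho)$.

\begin{lemma}[Transport along a path]\label{path}
Let $\vartheta^0$ and $\vartheta^1$ be bumps with centers $y^0$ and $y^1$. Suppose that their radii, $\delta(y^0)$, and $\delta(y^1)$ lie in $[\rho/A,A\rho]$, and that $|y^0-y^1|\le A\rho$. Then $\vartheta^0-\vartheta^1=\dv\beta$, where $\beta$ is smooth,
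$$
|\beta|+\rho|\nabla\beta|\le N\rho^{1-d},\qquad
\operatorname{supp}\beta\subset\Omega\cap B_{N\rho}(y^0)\cap\{\rho/N\le\delta\le N\rho\},
$$
and $N=N(d,K,A)$.
\end{lemma}

\begin{proof}
The curve from the definition has length at most $KA\rho$, and $\delta\ge\rho/(2KA)$ on it. We shrink $\vartheta^0$ to the radius $\rho/(4KA)$, move it along this curve, and expand it to $\vartheta^1$. This gives bumps $\vartheta^\lambda$, $0\le\lambda\le1$, with centers $y(\lambda)$ and radii $\varrho(\lambda)$ comparable to $\rho$, such that $|\dot y|+|\dot\varrho|\le N\rho$. Let
$$
j_\lambda(x)=\vartheta^\lambda(x)\Big(\dot y(\lambda)+\frac{\dot\varrho(\lambda)}{\varrho(\lambda)}\big(x-y(\lambda)\big)\Big).
$$
Then $\partial_\lambda\vartheta^\lambda=-\dv j_\lambda$, and $\beta=\int_0^1j_\lambda\,d\lambda$ has the required properties.
\end{proof}

\begin{lemma}[Divergence equation]\label{bog}
There is a linear map $\cB:C_0^\infty(\Omega)\to C_0^\infty(\Omega)^d$ such that $\dv\cB g=g$ whenever $\int_\Omega g=0$. For $1<a<\infty$, $w\in A_a$, $g\in C_0^\infty(\Omega)$, and $v\in C_0^\infty(\Omega)^d$,
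\begin{equation}\label{Best}
\|\nabla\cB g\|_{L_a(w)}\le N\|g\|_{L_a(w)},\qquad\|\cB\dv v\|_{L_a(w)}\le N\|v\|_{L_a(w)} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the local part.} Let $\vartheta_i$ be the bump with center $x_i$ and radius $\delta_i/4$. For $g\in C_0^\infty(B_i)$, Bogovskii's formula reads
$$
\cB_ig(x)=\int_{B_i}g(y)(x-y)\int_1^\infty\vartheta_i\big(y+s(x-y)\big)s^{d-1}\,ds\,dy .
$$
It is classical that $\cB_ig\in C_0^\infty(B_i)^d$ and $\dv\cB_ig=g-\vartheta_i\int_\Omega g$. Also, $\nabla\cB_i$ is a Calder\'on--Zygmund operator on $B_i$, so that $\|\nabla\cB_ig\|_{L_a(w)}\le N\|g\|_{L_a(w)}$. See \cite[Section III.3]{Ga} and \cite{DRS}. By scaling, $N$ does not depend on $i$.

The kernel of $\cB_i$ is bounded by $N|x-y|^{1-d}$, and so $|\cB_ig|\le N\delta_iMg$. Translating $x$ and $y$ simultaneously shows that $\partial_l\cB_i-\cB_i\partial_l$ is given by the same formula with $\partial_l\vartheta_i$ in place of $\vartheta_i$. This operator is bounded pointwise by $NM$. Writing $\psi_i\dv v=\dv(\psi_iv)-v\cdot\nabla\psi_i$, we obtain
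$$
\|\cB_i(\psi_i\dv v)\|_{L_a(w)}\le N\|v1_{B_i}\|_{L_a(w)} .
$$
By bounded overlap, the operator $\cB^0g=\sum_i\cB_i(\psi_ig)$ satisfies \eqref{Best}. Its divergence is
\begin{equation}\label{B0}
\dv\cB^0g=g-\sum_i\vartheta_i\int_\Omega\psi_ig .
\end{equation}

\emph{Step 2: moving the bumps to a common center.} Define $k(i)\ge1$ by $2^{-k(i)-1}<\delta_i\le2^{-k(i)}$. For $k\ge1$, let $\{\chi_{k,m}\}_m$ be a smooth partition of unity on $\R^d$ adapted to the grid $2^{-k}\mathbb Z^d$, with $|\nabla\chi_{k,m}|\le N2^k$. For $k=0$ we use the single function $\chi_{0,0}=1$. We retain only those $(k,m)$ for which $\chi_{k,m}(x_i)\ne0$ for some $i$ with $k(i)\ge k$.

For each such pair, join the corresponding $x_i$ to a point at distance at least $1/3$, and follow the curve for the length $2^{-k}/6$. This gives a point $y_{k,m}$ with $|y_{k,m}-x_i|\le2^{-k}$ and with $\delta(y_{k,m})$ comparable to $2^{-k}$. Let $\vartheta_{k,m}$ be the bump with center $y_{k,m}$ and radius $\delta(y_{k,m})/4$. Telescoping the averages $\sum_m\chi_{k,m}(x_i)\vartheta_{k,m}$ over $0\le k\le k(i)$, we find
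\begin{multline}\label{tel}
\vartheta_i-\vartheta_{0,0}=\sum_m\chi_{k(i),m}(x_i)\big(\vartheta_i-\vartheta_{k(i),m}\big)\\
+\sum_{0\le k<k(i)}\sum_{m,l}(\chi_{k,m}\chi_{k+1,l})(x_i)\big(\vartheta_{k+1,l}-\vartheta_{k,m}\big).
\end{multline}
By Lemma \ref{path}, the first sum equals $\dv\beta_i$, with scale $\rho_i=\delta_i$. Each difference which occurs in the second sum equals $\dv\beta_{k,m,l}$, with scale $\rho_{k,m,l}=2^{-k}$. Put
$$
\Psi_i=\psi_i,\qquad\Psi_{k,m,l}=\sum_{i:\,k(i)>k}(\chi_{k,m}\chi_{k+1,l})(x_i)\,\psi_i .
$$
Let $\alpha$ run over the indices $i$ and $(k,m,l)$, and define
$$
\cB^1g=\sum_\alpha\beta_\alpha\int_\Omega\Psi_\alpha g,\qquad\cB=\cB^0+\cB^1 .
$$
For $g\in C_0^\infty(\Omega)$ all sums are finite. By \eqref{B0} and \eqref{tel}, $\dv\cB g=g-\vartheta_{0,0}\int_\Omega g$.

\emph{Step 3: estimates for $\cB^1$.} We claim that
\begin{equation}\label{Psi}
|\Psi_\alpha|+\rho_\alpha|\nabla\Psi_\alpha|\le N\quad\text{in }\Omega .
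\end{equation}
Only the gradient for $\alpha=(k,m,l)$ needs an argument. Let $\chi=\chi_{k,m}\chi_{k+1,l}$ and $x\in\Omega$. If $k(i)>k$ for all $i$ with $x\in B_i$, then $\sum_i\nabla\psi_i=0$ gives
$$
|\nabla\Psi_\alpha(x)|=\Big|\sum_i\big(\chi(x_i)-\chi(x)\big)\nabla\psi_i(x)\Big|\le N2^k .
$$
Otherwise $\delta(x)\ge2^{-k}/N$, and $|\nabla\psi_i(x)|\le N2^k$ for every $i$. This proves \eqref{Psi}.

The supports of $\beta_\alpha$ and $\Psi_\alpha$ lie in a common ball of radius $N\rho_\alpha$. On the support of $\beta_\alpha$, $\delta$ is comparable to $\rho_\alpha$. Hence the supports of the $\beta_\alpha$ have bounded overlap. Since $\int_\Omega\Psi_\alpha\dv v=-\int_\Omega v\cdot\nabla\Psi_\alpha$, Lemma \ref{path} and \eqref{Psi} yield
$$
|\nabla\cB^1g|\le NMg,\qquad|\cB^1\dv v|\le NMv .
$$
Thus $\cB^1$ also satisfies \eqref{Best}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdom}]
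We first impose the boundary condition by a Whitney-type construction; compare \cite{HKT}. Let $B_i^*=B_{2\delta_i}(x_i)$, and let $B^*$ be a ball containing $\overline\Omega$ and all $B_i^*$. By thickness, $|B_i^*\setminus\Omega|\ge|B_i^*|/N$. Let $v_i$ be the mean of $v$ over $B_i^*\setminus\Omega$, and set
$$
\Pi_1v=\sum_i\psi_i(v-v_i).
$$
Then $|\Pi_1v|\le NM(v1_{B^*})$, and $\Pi_1v=v$ if $v$ vanishes outside $\Omega$. If $v\in W_1^1(B^*)^d$, then for almost every $x\in B_i$,
$$
|v(x)-v_i|\le N\int_{B_i^*}\frac{|\nabla v(y)|}{|x-y|^{d-1}}\,dy\le N\delta(x)M(|\nabla v|1_{B^*})(x).
$$
Consequently
$$
\delta^{-1}|\Pi_1v|+|\nabla\Pi_1v|\le NM(|\nabla v|1_{B^*})\quad\text{in }\Omega .
$$
If $\nabla v\,1_{B^*}\in L_a(w)$, the bound for the first term allows us to cut off near $\partial\Omega$ and then mollify. So $\Pi_1v$ is a limit of fields in $C_0^\infty(\Omega)^d$ in the weighted $W_a^1$ norm, and $\Pi_1$ satisfies \eqref{Pi}.

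By Lemma \ref{bog}, the operator $\Pi_2=I-\cB\dv$ maps $C_0^\infty(\Omega)^d$ into $C_{0,\sigma}^\infty$ and is the identity on $C_{0,\sigma}^\infty$. It extends by continuity in the weighted $L_a$ and $W_a^1$ norms. These extensions agree with one another, because for each $w\in A_a$ the space $L_a(\Omega,w)$ embeds in $L_{a_0}(\Omega)$ for some $a_0>1$.

The operator $\Pi=\Pi_2\Pi_1$ therefore satisfies (i) and \eqref{Pi}. Its bounds depend on $a$ and $w$ only through the weighted norms of $M$ and of one Calder\'on--Zygmund operator. This gives the uniformity required in (ii).
\end{proof}

\begin{remark}[Parabolic systems]
For systems without pressure and without the divergence constraint, assume \eqref{str} with $\nabla u$ in place of $\cE u$. The proofs of Theorems \ref{thmA} and \ref{thmB} then apply with $\Pi_1$ in place of $\Pi$, and only the thickness of the complement is used. In particular, the Cauchy--Dirichlet problem with zero initial value satisfies $\|\nabla u\|_{L_q(\Omega_T)}\le N\|F\|_{L_q(\Omega_T)}$ for $f=0$ and $p<q<p+\eps$. This includes $1<p\le2d/(d+2)$, with no boundedness assumption on $u$.
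\end{remark}

\end{document}
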